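\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Planar Martingales Can Sweep More Area than Brownian Motion, but at Most Twice as Much}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
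We maximize the expected area of the unit sausage of a planar martingale, given the second moment $m$ of its terminal value. The martingale may be degenerate, may jump, and may depend on its past in any way. Brownian motion achieves $(\pi+o(1))\,m/\log m$. We show that it is not asymptotically optimal: feedback from the explored region strictly increases the constant $\pi$. On the other hand, no martingale exceeds $(2\pi+o(1))\,m/\log m$. The upper bound also holds for the number of sites visited by any martingale in $\Z^2$, and in particular for the steered walks in a question of Benjamini, Kozma and Schapira. Both results come from a Monge--Amp\`ere equation whose right-hand side is determined by the past trajectory.
\end{abstract}

\section{Introduction}

We consider a square-integrable martingale $X=(X_t)_{0\le t\le T}$ in $\R^2$, started at the origin, and the region that it explores,
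\[
  S(X)=\bigcup_{0\le t\le T}B(X_t,1).
\]
Writing $|S(X)|$ for the area of this sausage, our subject is the control problem
\begin{equation}\label{eq:V}
  V(m):=\sup\big\{E|S(X)|:\ E|X_T|^2\le m\big\}.
\end{equation}
The supremum runs over all horizons and all right-continuous martingales on all filtered probability spaces, so that discrete time is included. The controller sees the explored region and chooses direction, speed and jumps accordingly. The benchmark is a standard planar Brownian motion $W$, for which Spitzer~\cite{Spitzer} proved
\begin{equation}\label{eq:Spitzer}
  E|S(W[0,n])|=(2\pi+o(1))\,\frac{n}{\log n}=(\pi+o(1))\,\frac{m}{\log m},\qquad m=2n.
\end{equation}
Two questions arise. Can feedback improve the order of magnitude in~\eqref{eq:Spitzer}? If not, can it improve the constant?

A lattice version was posed by Benjamini, Kozma and Schapira~\cite[Section~1]{BKS}. A walker on $\Z^2$ decides at each time, knowing the past, which coordinate makes the next fair step. They ask for the best strategy to maximize the range, and whether the range can be significantly larger than that of simple random walk, which is asymptotic to $\pi n/\log n$ by~\cite{DE}. For the balanced excited walk, which is one such rule, Angel, Holmes and Ram\'irez~\cite{AHR} showed that the range is $O(n/\sqrt{\log\log n})$ in probability. We know of no better published bound that covers all rules. Precise asymptotics for another specific rule were recently obtained by Qin~\cite{Qin}, and lower bounds under uniform ellipticity are given in~\cite{MP}.

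The classical approach to~\eqref{eq:Spitzer} integrates the hitting probabilities of single points. This is of no use for~\eqref{eq:V}, because any given point within distance $\sqrt m$ can be hit with probability $1/2$. If there is a logarithm in $V(m)$, it must come from the competition between targets, and so the state of the problem is the entire explored set.

In this paper, we answer both questions for~\eqref{eq:V} by showing that
\begin{equation}\label{eq:main}
  \pi\;<\;\liminf_{m\to\infty}\frac{V(m)\log m}{m}\;\le\;\limsup_{m\to\infty}\frac{V(m)\log m}{m}\;\le\;2\pi .
\end{equation}
Thus Brownian motion is not optimal, even to leading order, but it is optimal up to a factor two.

For the upper bound (Theorem~\ref{th:upper}), we attach to an explored set $A$ a convex function $v_A$ with $\det D^2v_A\approx\1_{A^c}$ in a disc of radius $r$. By convexity, $v_A(X)$ is a submartingale under every control. When new area is added to $A$ next to the current position, the value of $v_A$ there rises by about $(2\pi)^{-1}\log r$ per unit area, whatever the shape of $A$. The outcome is a deterministic inequality for paths, in the sense of~\cite{BN}. Taking the trajectory as the state variable, so that one process serves for all laws, is the viewpoint of the quasi-sure approach to non-Markovian control~\cite{Nutz}. For $\Z^2$-valued martingales we obtain the same constant $2\pi$, in expectation and almost surely (Corollary~\ref{co:lattice}).

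For the lower bound (Theorem~\ref{th:lower}), we use the same equation with a large right-hand side on a small set. The linearized equation then yields a martingale that hits every point of this set much more often than Brownian motion does (Proposition~\ref{pr:steer}). We also show that, with probability bounded below, the points near a Brownian particle that it has not yet visited cluster in such a set (Proposition~\ref{pr:cluster}). A policy improvement step in the sense of~\cite{Howard} converts these two facts into a gain of order $m/\log m$.

The Monge--Amp\`ere equation is a classical tool for bounding the time that a martingale spends in a \emph{fixed} set~\cite{Krylov}; in our case the set grows with the path. A linear potential of the range appears in~\cite{Qin}. Logarithmic bounds for the Green's function of the linearized Monge--Amp\`ere operator are due to Le~\cite{Le}, following~\cite{LSW}, and the partial Legendre transform is applied to this operator in~\cite{Wang}, among others. We need the exact leading constant on Euclidean discs and therefore prove the required estimate directly. The effect of a drift on the sausage, which is a different problem, is studied in~\cite{PS,BCT}.

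The paper proceeds as follows. Section~\ref{se:potential} constructs the potential and estimates its increments. The upper bound is proved in Section~\ref{se:upper}. Sections~\ref{se:steer} and~\ref{se:cluster} contain the steering and clustering results, and Section~\ref{se:lower} combines them to improve on Brownian motion.

\section{Construction of the Potential}\label{se:potential}

We first introduce the Monge--Amp\`ere potential. We then estimate how it responds when mass is removed near a point.

\subsection{Notation}

We write $B(x,a)$ for an open disc, $B_a=B(0,a)$ and $q(x)=|x|^2/2$. The sausage of $X$ over a time interval is $S(X[s,t])$. The letter $C$ denotes absolute constants that may change from line to line. The radius $r$ is always larger than a suitable absolute constant.

A function $f\in C^\infty(\overline{B_r})$ is called \emph{admissible} if $f>0$ and $\|f-1\|_{L^1}\le10^{-8}r^2$. By~\cite[Theorem~1.1]{CNS}, the Dirichlet problem
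\begin{equation}\label{eq:MA}
  \det D^2v=f\quad\text{in }B_r,\qquad v=q\quad\text{on }\partial B_r
\end{equation}
has a unique convex solution $v^f\in C^\infty(\overline{B_r})$. Its Hessian is positive definite, so the linearized operator $w\mapsto\cof(D^2v^f):D^2w$ is elliptic. By Schauder theory and the inverse function theorem, $f\mapsto v^f$ is continuously differentiable from $C^{1/2}$ to $C^{2,1/2}$.

\subsection{The Effect of Removing Mass}

The following estimate is the source of the logarithm in~\eqref{eq:main}.

\begin{proposition}\label{pr:gain}
  Let $0<\eta\le1$ and $|x_0|\le r/10$. Let $f_0,f_1$ be admissible, with $\eta\le f_1\le f_0\le1$ and $f_0-f_1$ supported in $B(x_0,2)$. Then
  \[
    v^{f_1}(x_0)-v^{f_0}(x_0)\ge\Big(\frac{\log r}{2\pi}-\frac5\eta\Big)\int(f_0-f_1)\,dx.
  \]
\end{proposition}

The difficulty is that $D^2v^f$ may be extremely anisotropic near $x_0$. We deal with this by a change of variables adapted to $x_0$, which requires four lemmas. In the first three, $f$ is admissible and $v=v^f$.

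\begin{lemma}\label{le:close}
  Let $\delta=2r\|f-1\|_{L^1}^{1/2}$. Then $|v-q|\le\delta$, and $v\ge q$ if $f\le1$. Moreover,
  \[
    |\nabla v(x)-x|\le2\sqrt\delta\le r/20\quad\text{for }|x|\le r/2,
  \]
  and $\nabla v(B_{r/2})\supseteq B_{9r/20}$.
\end{lemma}

\begin{proof}
  Let $\lambda_1,\lambda_2>0$ be the eigenvalues of $D^2v$. Both are at most $1$ on the upper contact set of $v-q$, and both are at least $1$ on that of $q-v$. In either case, $(\lambda_1-1)(\lambda_2-1)\le|\lambda_1\lambda_2-1|=|f-1|$. Aleksandrov's estimate~\cite[Lemma~9.2]{GT} gives
  \[
    \sup(v-q)\le2r\Big(\frac1\pi\int(1-f)^+\Big)^{1/2},\qquad
    \sup(q-v)\le2r\Big(\frac1\pi\int(f-1)^+\Big)^{1/2},
  \]
  which proves the first two claims. For $|x|\le r/2$ and $|y|=2\sqrt\delta$, convexity yields
  \[
    \nabla v(x)\cdot y\le v(x+y)-v(x)\le x\cdot y+|y|^2/2+2\delta=x\cdot y+|y|^2,
  \]
  and the gradient bound follows. Finally, $\nabla v(B_{r/2})$ is open and meets $B_{9r/20}$, while its boundary does not meet $B_{9r/20}$.
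\end{proof}

The gradient of $v$ can oscillate strongly on a disc of unit size, but only in one direction.

\begin{lemma}\label{le:width}
  If $f\le1$ and $|x_0|\le r/10$, there is a unit vector $e$ such that $|\partial_ev(x)-\partial_ev(x_0)|\le84$ for all $x\in B(x_0,2)$.
\end{lemma}

\begin{proof}
  Let $p_1,p_2$ realize the diameter $d$ of the compact set $\nabla v(\overline{B(x_0,2)})$, and let $p_3$ be any point of this set at distance $w>0$ from the line through $p_1$ and $p_2$. It suffices to show $w\le42$; we then take $e$ normal to the line.

  Write $p_i=\nabla v(x_i)$ with $|x_i-x_0|\le2$. Let $T$ be the triangle with vertices $p_1,p_2,p_3$, let $c$ be its centroid, and set $T'=c+\frac12(T-c)$. By Lemma~\ref{le:close}, each $p\in T'$ equals $\nabla v(x)$ for some $x\in B_{r/2}$. As $\nabla v$ is monotone,
  \[
    (x-x_0)\cdot(p_i-p)\le(x_i-x_0)\cdot(p_i-p)\le2d,\qquad i=1,2,3.
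  \]
  Since $T-p\supseteq\frac12(T-c)$, this means that $x-x_0\in4d\,(T-c)^\circ$. The polar set $(T-c)^\circ$ has area $27/(4|T|)$. Using $\det D^2v\le1$, we find
  \[
    |T|/4=|T'|\le|(\nabla v)^{-1}(T')|\le108\,d^2/|T|.
  \]
  Hence $w=2|T|/d\le2\sqrt{432}<42$.
\end{proof}

Next, we recall the partial Legendre transform. Subscripts on functions denote partial derivatives.

\begin{lemma}\label{le:transform}
  The map $\zeta(x)=(x_1,v_2(x))$ is a diffeomorphism of $\overline{B_r}$ onto its image, and $\zeta(B_{r/2})\supseteq B_{9r/20}$. Let $g=f\circ\zeta^{-1}$, $\sigma=\diag(1,g)$ and $L=\dv(\sigma\nabla\,\cdot)$. If $w=u\circ\zeta$ is smooth, then
  \[
    \cof(D^2v):D^2w=v_{22}\,(Lu)\circ\zeta .
  \]
\end{lemma}

\begin{proof}
  The map $\zeta$ is strictly increasing along vertical chords and has Jacobian $v_{22}>0$. The inclusion follows as in Lemma~\ref{le:close}. From $w_1=u_1+v_{12}u_2$ and $w_2=v_{22}u_2$ we obtain
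  \[
    \cof(D^2v)\nabla w\cdot\nabla w=v_{22}w_1^2-2v_{12}w_1w_2+v_{11}w_2^2=v_{22}\,(u_1^2+fu_2^2).
  \]
  Thus $\zeta$ carries the Dirichlet form of $\cof(D^2v)$ to that of $\sigma$. The claim follows by integration by parts, as the rows of $\cof(D^2v)$ are divergence-free.
\end{proof}

\begin{lemma}\label{le:green}
  Let $\Omega\supseteq B(z,R)$ be a smooth bounded domain, $0<2a<R$ and $0<\eta\le1$. Let $\sigma=\diag(1,g)$, where $g$ is smooth and positive on $\overline\Omega$ and $\eta\le g\le1$ on $B(z,R)\setminus B(z,a)$. Let $F\ge0$ be smooth and supported in $B(z,a)$, with integral $M$. Then the solution of $-\dv(\sigma\nabla u)=F$ in $\Omega$, $u=0$ on $\partial\Omega$, satisfies
  \[
    u\ge M\Big(\frac1{2\pi}\log\frac R{2a}-\frac3\eta\Big)\quad\text{on }\overline{B(z,a)}.
  \]
\end{lemma}

\begin{proof}
  We may assume $z=0$ and $M>0$. Note that $u\ge0$. Testing the equation with $\min\{(u-\alpha)^+,\alpha'-\alpha\}$ shows that
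  \begin{equation}\label{eq:levels}
    \int_{\{\alpha\le u\le\alpha'\}}\sigma\nabla u\cdot\nabla u\le M(\alpha'-\alpha),\qquad0\le\alpha<\alpha'.
  \end{equation}
  Let $u_-$ be the minimum of $u$ on $\overline{B_a}$, and let $u_+$ be its maximum on $\partial B_{2a}$.

  (i) Let $\phi$ equal $1$ on $B_{2a}$, vanish outside $B_R$, and be harmonic in between. As $\sigma\le I$ on this annulus, $\int\sigma\nabla\phi\cdot\nabla\phi\le2\pi/\log(R/2a)$. By the maximum principle, $u\le u_+$ outside $B_{2a}$. The Cauchy--Schwarz inequality and~\eqref{eq:levels} give
  \[
    M^2=\Big(\int\sigma\nabla u\cdot\nabla\phi\Big)^2\le Mu_+\,\frac{2\pi}{\log(R/2a)}.
  \]
  Thus $u_+\ge(M/2\pi)\log(R/2a)$.

  (ii) It remains to show $u_+-u_-\le3M/\eta$, and we may assume $u_+>u_-$. Let $a\le t\le2a$. The maximum principle outside $B_t$ shows that $\max_{\partial B_t}u\ge u_+$, and the minimum principle in $B_t$ shows that $\min_{\partial B_t}u\le u_-$. Hence $\tilde u=(u\vee u_-)\wedge u_+$ satisfies $\int_{\partial B_t}|\nabla\tilde u|\ge2(u_+-u_-)$, and so $\int_{\partial B_t}|\nabla\tilde u|^2\ge2(u_+-u_-)^2/(\pi t)$. Integrating in $t$ and using $\sigma\ge\eta I$ and~\eqref{eq:levels},
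  \[
    \eta\,\frac{2\log2}{\pi}\,(u_+-u_-)^2\le M(u_+-u_-).
  \]
  This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gain}]
  Let $\varphi=f_0-f_1$ and $f_s=f_0-s\varphi$ for $s\in[0,1]$. Fix $s$, and set $v=v^{f_s}$ and $w=\partial_sv^{f_s}$. Then $-\cof(D^2v):D^2w=\varphi$ in $B_r$ and $w=0$ on $\partial B_r$. After a rotation, Lemma~\ref{le:width} holds with $e=(0,1)$. Therefore $\zeta$ maps $B(x_0,2)$ into $B(z,85)$, where $z=\zeta(x_0)$. Since $|z|\le3r/20$, the domain $\Omega=\zeta(B_r)$ contains $B(z,r/4)$.

  By Lemma~\ref{le:transform}, $u=w\circ\zeta^{-1}$ solves $-Lu=F$ with $F=(\varphi/v_{22})\circ\zeta^{-1}$, and $\int F=\int\varphi$. Lemma~\ref{le:green} yields
  \[
    w(x_0)=u(z)\ge\Big(\frac1{2\pi}\log\frac r{680}-\frac3\eta\Big)\int\varphi\ge\Big(\frac{\log r}{2\pi}-\frac5\eta\Big)\int\varphi .
  \]
  It remains to integrate over $s$.
\end{proof}

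\section{The Upper Bound}\label{se:upper}

We now evaluate the potential along the martingale. The result is as follows.

\begin{theorem}\label{th:upper}
  For all $m\ge2$,
  \[
    V(m)\le\Big(2\pi+\frac C{\sqrt{\log m}}\Big)\frac m{\log m}.
  \]
\end{theorem}

We derive it from an inequality that holds for every path. Let $\kappa=10^{-5}$.

\begin{lemma}\label{le:pathwise}
  Let $0<\eta<1$ and $\gamma=(1-\eta)\big(\frac{\log r}{2\pi}-\frac5\eta\big)$. There are Borel functions $H_k:(\R^2)^{k+1}\to\overline{B_r}$ with the following property. If $x_0=0$, $x_1,\dots,x_{n-1}\in B_{\kappa r}$ and $x_n\in\R^2$, then $A=\bigcup_{k<n}B(x_k,1)$ satisfies
  \[
    \gamma|A|\le\frac{|x_n|^2}2+2r|A|^{1/2}-\sum_{k<n}H_k(x_0,\dots,x_k)\cdot(x_{k+1}-x_k).
  \]
\end{lemma}

\begin{proof}
  Fix a smooth probability density $\chi$ with compact support in $B_1$. For $0\le k\le n$, set
  \[
    A_k=\bigcup_{j<k}B(x_j,1),\qquad f_k=1-(1-\eta)\,\1_{A_k}*\chi .
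  \]
  Then $\eta\le f_k\le1$ and $\|f_k-1\|_{L^1}\le|A_k|\le\pi(\kappa r+1)^2$, so $f_k$ is admissible. Let $v^k$ equal $v^{f_k}$ in $B_r$ and $q$ outside. By Lemma~\ref{le:close},
  \begin{equation}\label{eq:sandwich}
    q\le v^k\le q+2r|A_k|^{1/2}.
  \end{equation}
  The first inequality shows that, along any line, the derivative of $v^k$ can only jump upward at $\partial B_r$. Hence $v^k$ is convex on $\R^2$.

  Define $H_k=\nabla v^{k+1}(x_k)$. This is a continuous function of $x_0,\dots,x_k\in B_{\kappa r}$, bounded by $r$, and we set it to zero for other arguments. The function $f_k-f_{k+1}$ is nonnegative and supported in $B(x_k,2)$, with integral $(1-\eta)|A_{k+1}\setminus A_k|$. Convexity and Proposition~\ref{pr:gain} give
  \begin{align*}
    v^{k+1}(x_{k+1})&\ge v^{k+1}(x_k)+H_k\cdot(x_{k+1}-x_k)\\
    &\ge v^k(x_k)+\gamma|A_{k+1}\setminus A_k|+H_k\cdot(x_{k+1}-x_k).
  \end{align*}
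  We sum over $k<n$ and use $v^0(0)=0$ and~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
  As $V$ is nondecreasing, we may assume that $m$ is large. By right-continuity, $S(X)$ is the increasing union of the sausages along dyadic partitions of $[0,T]$. It is therefore enough to consider a martingale $X_0,\dots,X_n$ in discrete time, and we set $X_{n+1}=X_n$. Choose
  \[
    r=\sqrt m,\qquad\lambda=\sqrt{\log m},\qquad\eta=1/\lambda,
  \]
  so that $\gamma-\lambda\ge\lambda^2/(4\pi)-7\lambda>0$. Let $\tau_0=0$ and
  \[
    \tau_{j+1}=\min\{k>\tau_j:\ |X_k-X_{\tau_j}|\ge\kappa r\}\wedge(n+1).
  \]
  Let $N$ be the number of indices $j$ with $\tau_j\le n$. By optional sampling, $E\sum_j|X_{\tau_{j+1}}-X_{\tau_j}|^2\le m$, and hence $E[N]\le1+m/(\kappa r)^2\le C$.

  Apply Lemma~\ref{le:pathwise} to $X_k-X_{\tau_j}$, $\tau_j\le k\le\tau_{j+1}$, for each $j<N$, and use $2r|A|^{1/2}\le\lambda|A|+r^2/\lambda$. After translation, the $N$ sets $A$ cover $S(X)$. The terms involving $H_k$ add up to a martingale transform with bounded integrand, which has mean zero. We conclude that
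  \[
    \Big(\frac{\lambda^2}{4\pi}-7\lambda\Big)E|S(X)|\le\frac m2+\frac{r^2E[N]}\lambda\le\frac m2\Big(1+\frac C\lambda\Big),
  \]
  and the theorem follows.
\end{proof}

\begin{corollary}\label{co:lattice}
  Let $(X_k)_{k\ge0}$ be a $\Z^2$-valued martingale with $X_0=0$, and let $R_n=\#\{X_0,\dots,X_n\}$. If $E|X_n|^2\le m$, then $E[R_n]\le V(m)$. If $E[|X_{k+1}-X_k|^2\,|\,\cF_k]\le1$ for all $k$, then
  \[
    \limsup_{n\to\infty}\frac{R_n\log n}n\le2\pi\quad\text{a.s.}
  \]
\end{corollary}

\begin{proof}
  The unit squares centered at the visited sites lie in the sausage, which gives the first claim. For the second, fix $\eps\in(0,1)$ and cover $[0,n]$ by $\lceil n/k\rceil$ intervals of length $k=\lfloor n^{1-\eps}\rfloor$. The number of sites visited in one interval is at most $k+1$, and its conditional expectation given the past is at most $V(k)$. By Azuma's inequality,
  \[
    P\big\{R_n>\lceil n/k\rceil V(k)+\eps n/\log n\big\}\le\exp\big(-\eps^2n^\eps/(C\log^2n)\big).
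  \]
  The Borel--Cantelli lemma and Theorem~\ref{th:upper} bound the $\limsup$ by $2\pi/(1-\eps)+\eps$.
\end{proof}

\begin{remark}
  The corollary applies to every rule in the question of~\cite{BKS}. It also shows that a $\Z^2$-valued martingale which visits $k$ distinct sites almost surely has terminal variance at least $(\frac1{2\pi}-o(1))\,k\log k$. In particular, a self-avoiding martingale on $\Z^2$ is superdiffusive, whatever its jumps.
\end{remark}

\section{Steering Toward a Small Set}\label{se:steer}

Brownian motion hits a typical unit disc in $B_{r/2}$, before leaving $B_r$, with probability of order $1/\log r$. This section shows that a single martingale can multiply this probability by a large factor at all points of a small set, provided that the set consists of large squares.

Let $\theta=e^{-8\pi}/24$. Given $s,\beta\in(0,1)$, we tile the plane by squares of side $\rho=r^{1-s}$. We denote by $\cU(s,\beta)$ the finite collection of all unions $U$ of such squares with $U\subseteq B_{\theta r}$ and $|U|\le\beta r^2$.

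\begin{proposition}\label{pr:steer}
  For each $b\ge2$ there exist $s,\beta\in(0,1)$ such that the following holds for large $r$. For every $U\in\cU(s,\beta)$ there is a martingale $Z$ with $Z_0=0$ and values in $B_{r/2}$ such that
  \[
    P\{y\in S(Z)\}\ge\frac b{\log r}\quad\text{for all }y\in U.
  \]
\end{proposition}

\begin{proof}
  We use the De Giorgi--Nash estimate~\cite[Theorem~8.22]{GT}. It provides $\alpha\in(0,1)$ and $C_b$, depending only on $b$, such that a solution of $\dv(\sigma\nabla u)=0$ in $B(z,R)$ with $I\le\sigma\le b^2I$ satisfies $|u(z')-u(z)|\le C_b(|z'-z|/R)^\alpha\sup|u|$. Set
  \[
    s=\frac\alpha{2b^2},\qquad\beta=\frac{\theta^4}{1600\,b^2}.
  \]

  (i) We first construct $Z$. Choose a smooth $f$ with $1\le f\le b^2$ that equals $b^2$ within distance $\rho$ of $U$ and equals $1$ at distance $2\rho$ or more. Then $\|f-1\|_{L^1}\le25b^2|U|\le\theta^4r^2/64$, so $f$ is admissible. Let $\zeta,g,\sigma,L$ be as in Lemma~\ref{le:transform}. By Lemma~\ref{le:close}, $|\zeta(x)-x|\le\theta r$ on $B_{r/2}$. Hence $g=1$ outside $B_{3\theta r}$ for large $r$.

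  Let $D=B_{r/4}$, and let $\xi:\overline D\to B_{r/2}$ be the restriction of $\zeta^{-1}$. Lemma~\ref{le:transform}, applied to the coordinate functions, shows that $L\xi_1=L\xi_2=0$. Let $Y$ be the diffusion with generator $L$, stopped at $\partial D$. We choose its initial law so that $\xi(Y_0)$ has a smooth radial density supported in $B_{\theta r}$. Then $\xi(Y)$ is a bounded martingale with mean zero. Let $Z$ start at the origin, jump to $\xi(Y_0)$, and then follow $\xi(Y)$, with time rescaled to a compact interval.

  The density $F$ of $Y_0$ is supported in $B_{2\theta r}$. Let $u$ solve $-Lu=F$ in $D$ with zero boundary values. Lemma~\ref{le:green} with $a=3\theta r$, $R=r/4$ and $\eta=1$ gives
  \begin{equation}\label{eq:uone}
    u\ge\frac1{2\pi}\log\frac1{24\theta}-3=1\quad\text{on }B_{3\theta r}.
  \end{equation}

  (ii) Fix $y\in U$, and let $z=\zeta(y)$ and $\rho'=r^{1-1/b^2}$. We apply the H\"older estimate to $\xi_1,\xi_2$ in $B(z,r/8)$. It shows that $|\xi-y|\le CC_br^{1-2s}\le\rho$ on $B(z,\rho')$ for large $r$. Consequently, $g=b^2$ on $B(z,\rho')$.

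  Introduce coordinates $w$ by writing points as $z+(w_1,bw_2)$. On $\{|w|<\rho'/b\}$, the operator $L$ is the Laplacian in $w$, so $\xi_1,\xi_2$ are harmonic there and bounded by $r$. Their gradients are thus at most $Cbr/\rho'$ on $\{|w|<\rho'/2b\}$. For large $r$, it follows that the ellipse $\mathcal E=\{|w|\le r^{-2}\}$ satisfies $\xi(\mathcal E)\subseteq B(y,1)$. In particular, $y\in S(Z)$ whenever $Y$ hits $\mathcal E$.

  (iii) Let $\omega$ be the probability of hitting $\mathcal E$ before $\partial D$, as a function of the starting point, extended by zero outside $D$. In $D$, the distribution $\mu=-L\omega$ is a positive measure on $\partial\mathcal E$ with total mass $\int\sigma\nabla\omega\cdot\nabla\omega$. By~\eqref{eq:uone},
  \[
    P\{Y\text{ hits }\mathcal E\}=\int\omega F=\int\sigma\nabla u\cdot\nabla\omega=\int u\,d\mu\ge\int\sigma\nabla\omega\cdot\nabla\omega .
  \]
  In the coordinates $w$, the last integral is at least $\int c(|w|)\,|\nabla_w\omega|^2\,dw$, where $c(t)=b$ for $t<\rho'/b$ and $c(t)=1/b$ otherwise. Along each ray, $\omega$ equals $1$ at $|w|=r^{-2}$ and $0$ at $|w|=r$. The Cauchy--Schwarz inequality on rays therefore bounds the integral from below by $2\pi/I$, where
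  \[
    I=\int_{r^{-2}}^r\frac{dt}{t\,c(t)}=\frac1b\log\frac{\rho'r^2}b+b\log\frac{br}{\rho'}\le\frac{4\log r}b+b\log b .
  \]
  For large $r$ we have $I\le2\pi b^{-1}\log r$, which proves the claim.
\end{proof}

\section{Clustering of the Unvisited Points}\label{se:cluster}

We next show that Brownian motion leaves behind sets to which Proposition~\ref{pr:steer} applies. From now on, the scales are tied to a large time horizon $n$ by
\[
  J=\lfloor\sqrt n\rfloor,\qquad h=n/J,\qquad r=\sqrt h/2,\qquad\ell=\log r\sim\tfrac14\log n .
\]

\begin{proposition}\label{pr:cluster}
  Let $s,\beta\in(0,1)$. There exists $p>0$ such that the following holds for large $n$ and all $t\in[n/2,n]$. Let $W$ be a Brownian motion from the origin and $\cH=\R^2\setminus S(W[0,t])$. There are an event $G$ and a random set $U$, belonging to $\cU(s,\beta)$ on $G$, such that
  \[
    E\big[\1_G|\cH\cap U|\big]\ge\frac{\theta^2}8\,p\,r^2
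    \qquad\text{and}\qquad
    P(G\cap\{y\in\cH\})\le2p\quad\text{for }|y|\le r\ell.
  \]
\end{proposition}

The point is that the ratio of the two bounds does not depend on $s$ or $\beta$. On $G$, the path will make many excursions to the vicinity of the origin. A point that survives all of them is likely to lie in a square that was approached unusually rarely.

\begin{proof}
  We repeatedly use that Brownian motion at distance $d$ from a point reaches distance $\eps<d$ before distance $R>d$ with probability $\log(R/d)/\log(R/\eps)$. All error terms are uniform in $t$ and in the points and squares considered. Let
  \[
    K=\frac{32}{s\beta},\qquad p=e^{-4K},\qquad N=\lfloor K\ell\rfloor,\qquad R_1=r\ell^2,\qquad R_2=eR_1 .
  \]
  Let $\tau_0$ be the hitting time of $\partial B_{R_2}$. For $i\ge1$, let $\varsigma_i$ be the first visit to $\partial B_{R_1}$ after $\tau_{i-1}$, and let $\tau_i$ be the first visit to $\partial B_{R_2}$ after $\varsigma_i$. We call $W[\varsigma_i,\tau_i]$ the $i$th \emph{crossing}. Let $\Gamma$ be the event that $W[0,\tau_N]\subseteq B_{n^{1/3}}$, and let $C_y$ be the event that the first $N$ crossings avoid $B(y,1)$.

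  For a square $Q\subseteq B_{\theta r}$ of the tiling, let $B^Q$ be the concentric disc of radius $\rho$, and let $\nu(Q)$ count the crossings among the first $N$ that hit $B^Q$. Define
  \[
    U=\bigcup\Big\{Q:\ \nu(Q)\le\frac Ks-\frac K2\Big\},\qquad G=\Gamma\cap\{|U|\le\beta r^2\}.
  \]

  (i) Given the past, $W[\tau_{i-1},\varsigma_i]$ leaves $B_{n^{1/3}}$ with probability $(3+o(1))/\ell$. For $|y|\le r\ell$, we compare $B_{R_2}$ with the discs $B(y,R_2\pm r\ell)$. This shows that, given the past, a crossing hits $B(y,1)$ with probability $(1+o(1))/\ell$. In the same way, it hits $B^Q$ with probability $(1+o(1))/(s\ell)$. By the strong Markov property,
  \[
    P(\Gamma\cap C_y)=p+o(1).
  \]
  Since $W$ leaves $B_{n^{1/3}}$ before time $n/2$ with probability $1-o(1)$, we have $P(\Gamma\cap\{\tau_N>t\})=o(1)$. The second assertion follows.

  (ii) Let $|y|\le\theta r/2$. If $y\in Q$, then $B(y,1)\subseteq B^Q$. So a crossing hits $B^Q$ and avoids $B(y,1)$ with conditional probability $(\mu+o(1))/\ell$, where $\mu=1/s-1$. If instead the center of $Q$ is at distance at least $r/\ell$ from $y$, then a crossing which has hit one of the two discs goes on to hit the other with probability $O(\log\ell/\ell)$. The same formula then holds with $\mu=1/s$. In both cases, the strong Markov property gives for $\lambda\in[0,1]$ that
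  \[
    E\big[\1_{\Gamma\cap C_y}\lambda^{\nu(Q)}\big]=\Big(1-\frac{4+(1-\lambda)\mu+o(1)}\ell\Big)^N=p\,e^{-(1-\lambda)\mu K}+o(1).
  \]
  Thus, given $\Gamma\cap C_y$, the variable $\nu(Q)$ is asymptotically Poisson with mean $\mu K$.

  The threshold defining $U$ is at distance $K/2$ from both means, and both variances are at most $K/s$. As $4/(sK)=\beta/8$, Chebyshev's inequality yields
  \[
    P(y\notin U\,|\,\Gamma\cap C_y)\le\frac\beta8+o(1),\qquad
    E\big[|U|\,\big|\,\Gamma\cap C_y\big]\le\Big(\frac\beta8+o(1)\Big)r^2 .
  \]
  Here we used that the squares centered within distance $r/\ell$ of $y$ have total area $o(r^2)$. By Markov's inequality,
  \[
    P(G\cap C_y\cap\{y\in U\})\ge\tfrac34\,p-o(1).
  \]

  (iii) The last event is determined by $W[0,\tau_N]$. After $\tau_N$, the path reaches $\partial B_n$ before $B(y,1)$ with conditional probability at least $\frac14-o(1)$. The probability that $W$ reaches $\partial B_n$ before time $n$ is $o(1)$. If $|y|\ge r/\ell$, so is the probability that $W[0,\tau_0]$ hits $B(y,1)$. Hence, for large $n$,
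  \[
    P(G\cap\{y\in\cH\cap U\})\ge\tfrac3{16}\,p-o(1)\ge p/6,\qquad r/\ell\le|y|\le\theta r/2 .
  \]
  Integrating over $y$ gives the first assertion, as $\pi/24>1/8$.
\end{proof}

\section{Suboptimality of Brownian Motion}\label{se:lower}

We can now prove the strict inequality in~\eqref{eq:main}. The martingale below is Brownian most of the time and occasionally makes a steered move. Each steered move ends with exactly the law of a Brownian increment, which keeps the long-term effect of the steering computable.

\begin{theorem}\label{th:lower}
  There exists $c>0$ such that $V(m)\ge(\pi+c)\,m/\log m$ for all large $m$.
\end{theorem}

\begin{proof}
  Let $n=m/2$ and $b=4320/\theta^2$. Take $s,\beta$ from Proposition~\ref{pr:steer} and $p$ from Proposition~\ref{pr:cluster}. We divide $[0,n]$ into $J$ blocks by the times $t_j=jh$.

  (i) We first describe the possible \emph{moves} on one block. The Brownian move is a Brownian motion run for time $h$. For $U\in\cU(s,\beta)$, the $U$-move runs the martingale $Z$ of Proposition~\ref{pr:steer} during the first half of the block, reaching a terminal value $Z_*$. At the end of the block, it jumps to a point $Y$ whose conditional law has density
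  \[
    1+Z_*\cdot\psi(y),\qquad\psi(y)=\sqrt{\frac\pi{2h}}\,(\sgn y_1,\sgn y_2),
  \]
  with respect to the Gaussian law $N(0,hI)$. This density is at least $1/2$, because $|Z_*|\le r/2$ and $h=4r^2$. Under $N(0,hI)$, the function $\psi$ has mean $0$ and $y\psi(y)^\top$ has mean $I$. Hence we have defined a probability law with mean $Z_*$, and the move is a martingale. As $E[Z_*]=0$, the unconditional law of $Y$ is $N(0,hI)$.

  Let $X$ be obtained by concatenating moves, each chosen as a function of the past. Then $X$ is a martingale with $E|X_n|^2=2n=m$.

  (ii) Let $\Pi_j(x)=P\{x\in S(W[0,n-t_j])\}$ and $A_j=S(X[0,t_j])$. The process
  \[
    \Phi_j=|A_j|+\int_{A_j^c}\Pi_j(y-X_{t_j})\,dy
  \]
  is the expected final area if only Brownian moves are made after $t_j$. In particular, $\Phi_0=E|S(W[0,n])|$ and $\Phi_J=|S(X)|$. For a move with sausage $S'$ and endpoint $Y$, put
  \[
    e_j(y)=E\big[\1_{\{y\in S'\}}(1-\Pi_{j+1}(y-Y))\big].
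  \]
  We write $e_j^W$ and $e_j^U$ for this function under the respective moves. Let $\cH_j$ be the complement of $A_j-X_{t_j}$. A point $y\in\cH_j$ contributes $E[\Pi_{j+1}(y-Y)]+e_j(y)$ to the conditional expectation of $\Phi_{j+1}$. The first term is the same for all moves, and the sum equals $\Pi_j(y)$ for the Brownian move. Therefore the increment
  \[
    D_j:=E[\Phi_{j+1}\,|\,\cF_{t_j}]-\Phi_j
  \]
  vanishes for the Brownian move and equals $\int_{\cH_j}(e_j^U-e_j^W)\,dy$ for the $U$-move.

  Fix an integer $\Lambda\ge2$, to be chosen below. Call $j$ \emph{active} if it is a multiple of $\Lambda$ and $J/2\le j<J$. For active $j$, we choose among the finitely many moves one that maximizes $D_j$. For all other $j$, we choose the Brownian move. Then $D_j\ge0$ and
  \begin{equation}\label{eq:improve}
    E|S(X)|=E|S(W[0,n])|+\sum_{j\text{ active}}E[D_j].
  \end{equation}

  (iii) We estimate $e_j^W$ and $e_j^U$. Clearly $e_j^W\le k$, where $k(y)=P\{y\in S(W[0,h])\}$. By~\eqref{eq:Spitzer} and the Gaussian tail bound for the maximum,
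  \begin{equation}\label{eq:k}
    \int k=(4\pi+o(1))\frac{r^2}\ell,\qquad\int_{\{|y|>r\ell\}}k=o\Big(\frac{r^2}\ell\Big).
  \end{equation}
  For $|x|\ge r$, the formula for hitting probabilities gives $1-\Pi_{j+1}(x)\ge\ell/\log n-o(1)\ge1/5$. For $y\in U$, the $U$-move satisfies
  \[
    P(|Y-y|\ge r\,|\,Z)\ge\tfrac12P\{|W_h|\ge2r\}=\tfrac12e^{-1/2}\ge\tfrac14 .
  \]
  Proposition~\ref{pr:steer} now gives $e_j^U\ge b/(20\ell)$ on $U$. For active $j$, we thus have
  \begin{equation}\label{eq:D}
    D_j\ge\frac b{20\ell}|\cH_j\cap U|-\int_{\cH_j}k\qquad\text{for all }U\in\cU(s,\beta).
  \end{equation}

  (iv) Next, we compare $\cH_j$ with the set left by a Brownian path. Define $W$ by replacing each $U$-move of $X$ with a conditionally independent Brownian bridge having the same endpoints. Given the past of $(X,W)$ at time $t_i$, the next block of $W$ is Brownian. So $W$ is a Brownian motion, and it agrees with $X$ at all times $t_i$ and on all inactive blocks.

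  Fix an active $j$, and let $\cH$ be the complement of $S(W[0,t_j])-W_{t_j}$. We apply Proposition~\ref{pr:cluster} to the Brownian motion $(W_{t_j-u}-W_{t_j})_{u\le t_j}$, extended independently beyond $t_j$. For the resulting $G$ and $U$, \eqref{eq:k} yields
  \[
    E\Big[\1_G\Big(\frac b{20\ell}|\cH\cap U|-\int_\cH k\Big)\Big]\ge\Big(\frac{b\theta^2}{160}-26\Big)\frac{pr^2}\ell=\frac{pr^2}\ell .
  \]
  Let $\tilde k=k+\frac b{20\ell}\1_{B_{\theta r}}$, so that $\|\tilde k\|_{L^1}\le Cr^2/\ell$. Using~\eqref{eq:D} on $G$ and $D_j\ge0$ on $G^c$, we obtain
  \begin{equation}\label{eq:ED}
    E[D_j]\ge\frac{pr^2}\ell-E\int_{\cH_j\triangle\cH}\tilde k .
  \end{equation}

  The set $\cH_j\triangle\cH$ is covered by the sets $S_i-X_{t_j}$ for active $i<j$, where $S_i=S(X[t_i,t_{i+1}])\cup S(W[t_i,t_{i+1}])$. By Theorem~\ref{th:upper}, $E|S_i|\le2V(2h)\le Ch/\ell$. The increment $X_{t_j}-X_{t_{i+1}}$ is independent of $(S_i,X_{t_{i+1}})$ and has a density bounded by $1/(2\pi(j-i-1)h)$. Since $j-i$ is a multiple of $\Lambda$ and $\log J\sim2\ell$,
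  \[
    E\int_{\cH_j\triangle\cH}\tilde k\le\|\tilde k\|_{L^1}\,\frac{Ch}\ell\sum_{d=1}^J\frac1{(d\Lambda-1)h}\le\frac C\Lambda\,\frac{r^2}\ell .
  \]

  (v) Choose $\Lambda$, independently of $n$, such that $C/\Lambda\le p/2$ in the last display. Then~\eqref{eq:ED} gives $E[D_j]\ge pr^2/(2\ell)$ for every active $j$. For large $n$ there are at least $J/(3\Lambda)$ active indices, and $Jr^2=n/4$. By~\eqref{eq:improve},
  \[
    E|S(X)|\ge E|S(W[0,n])|+\frac p{24\Lambda}\,\frac n\ell .
  \]
  As $n/\ell\sim2m/\log m$, the theorem follows from~\eqref{eq:Spitzer}.
\end{proof}

\begin{remark}
  Jumps are not essential for Theorem~\ref{th:lower}. Given the past, the point reached by a jump can be written as a Borel function of an independent Brownian motion at time one. Taking conditional expectations replaces the jump by a continuous martingale with the same endpoints, and this only enlarges the sausage. Hence~\eqref{eq:main} also holds when~\eqref{eq:V} is restricted to continuous martingales.
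\end{remark}

We close with two questions that our arguments do not settle.

\begin{remark}
  We have not shown that $V(m)\log m/m$ converges, nor determined its limit points within $(\pi,2\pi]$. The constant $c$ in Theorem~\ref{th:lower} is extremely small, and we do not claim that $2\pi$ is sharp. Moreover, the diffusion in Section~\ref{se:steer} has a non-diagonal covariance. It is therefore not available to the walker of~\cite{BKS}, who moves along the axes. For that walker, our results place the optimal constant in $[\pi,2\pi]$ without deciding whether it exceeds $\pi$.
\end{remark}

\end{document}
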